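# Root loci, modal expansions and stability under boundary feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boundary feedback can destroy the spectrum of a system: at one value of the gain a vibrating string has no eigenvalues at all. It is shown that such failures are confined to finitely many gains. The systems treated have $m$ inputs, $m$ outputs and a generator with compact resolvent. They are either well-posed, with a normal generator whose spectrum lies on $N$ rays, or collocated and skew-adjoint, with $N=2$. Apart from at most $(N-1)m$ admissible gains, the root locus consists of continuous branches and the closed-loop root vectors form a Riesz basis with parentheses. Apart from at most $m$ admissible gains, the spectrum determines the growth rate. Nothing is assumed about gaps, multiplicities or growth of the eigenvalues. For a real skew-adjoint system with one input, the basis property fails exactly when the root locus escapes to infinity. The proofs rest on a trace-norm criterion for eigenfunction expansions, which also covers damped systems with non-normal generators.

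## 1 Introduction

A linear system on a Hilbert space $\mathcal Z$ with $m$ inputs and $m$ outputs is described, at least formally, by
$$\dot x(t)=Ax(t)+Bu(t),\qquad y(t)=Cx(t)+Du(t).$$
The feedback $u=-ky$ produces a generator $A_k$, and the root locus records its eigenvalues as $k>0$ varies. Three facts are needed before this plot can be used for design. The eigenvalues should move along continuous branches, none being lost or created. Every state should have an expansion in closed-loop modes. Finally, the real parts of the eigenvalues should determine the growth rate.

For matrices all three are automatic. When actuators and sensors act on the boundary, $B$ and $C$ are unbounded and each can fail.

Parabolic problems on an interval with boundary feedback were analysed by Byrnes, Gilliam and He [3]. Jacob and Morris [11] studied the root locus for bounded $B$ and $C$. They left open the extension to unbounded control and observation, pointing out that a complete set of eigenfunctions may then disappear altogether. They also asked about damped and non-collocated systems. The closed-loop spectrum of a well-posed system is related to its transfer function in [19].

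Modal expansions have been obtained along two lines. The first is perturbation theory. The theorems of Katsnelson, Markus and Matsaev and their extensions [15, 16, 20] require the perturbation to be subordinate to $A$ and restrict the density of the eigenvalues. Boundary feedback for a wave equation is not subordinate. For singular perturbations of rank one, completeness and spectral synthesis are studied in [1].

The second line uses precise information about the eigenvalues or eigenfunctions. Examples are Birkhoff-regular boundary problems [14, 16], strings [4], port-Hamiltonian systems with smooth coefficients [10], and certain diagonal systems [9, 21]. Under their stronger hypotheses, these results often give finer bases than those obtained below.

In this paper all three questions are answered without subordination and without eigenvalue asymptotics. Let $A$ have compact resolvent. Suppose that the system is well-posed and $A$ is normal with spectrum on $N$ rays in the closed left half-plane. Alternatively, let the system be collocated and skew-adjoint, not necessarily well-posed, and put $N=2$. Then, among the admissible gains, the following hold.

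1. At most $(N-1)m$ gains are critical. On every interval free of them, the root locus consists of continuous branches (Theorem 4.1).
2. At every non-critical gain, the root vectors form a Riesz basis with parentheses (Theorem 5.2).
3. With at most $m$ exceptions, the spectrum of $A_k$ determines its growth bound (Theorem 6.3).

A well-posed system with self-adjoint $A\le 0$ has no exceptional gains. The results extend to a class of non-normal generators that includes strings with distributed damping. A by-product is that generic boundary conditions give a Riesz basis with parentheses for every symmetric operator with finite deficiency indices and discrete spectrum. Section 7 identifies the critical gain for one input and shows that the exceptions occur.

The main step is to find large circles on which the feedback loop is uniformly invertible, although the circles may cross an arbitrarily dense spectrum. Several classical ideas enter. Choosing contours by a lower bound for a perturbation determinant goes back to Markus and Matsaev [15]. The determinant inequality for accretive operators comes from trace class scattering theory [22, §6.1]. Lemma 3.1 is a local form of Hall's lemma [6, §12.4], and the regrouping in Theorem 5.1 is a simple case of the blocking method of Johnson and Zippin [12].

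## 2 Systems and Critical Gains

Throughout, $A$ generates a $C_0$-semigroup on a separable complex Hilbert space $\mathcal Z$ and has compact resolvent. Write $R_T(s)=(sI-T)^{-1}$ and $R=R_A$. The trace norm and the Hilbert–Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. The letter $c$ denotes positive constants.

The operator $B$ maps $\mathbb C^m$ into the extrapolation space $\mathcal Z_{-1}$, and $C$ is bounded from $D(A)$ to $\mathbb C^m$. The transfer function $G:\rho(A)\to\mathbb C^{m\times m}$ satisfies
$$G(s)-G(s')=(s'-s)\,CR(s)R(s')B. \tag{2.1}$$
If $Ax+Bu\in\mathcal Z$, the output is $y=C(x-R(s)Bu)+G(s)u$, which does not depend on $s$. See [17] for this framework.

**Definition 2.1** A number $s$ is a *closed-loop eigenvalue* for the gain $k\in\mathbb C\cup\{\infty\}$ if there are $x\neq0$ and $u$ with $Ax+Bu=sx$ and $u=-ky$. For $k=\infty$ the last equation means $y=0$, and the eigenvalues are the *invariant zeros*.

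If $I+kG(s)$ is invertible, the equations $sx=Ax+Bu+f$, $u=-ky$ have the unique solution $x=R_k(s)f$, where
$$R_k(s)=R(s)-R(s)B\,k(I+kG(s))^{-1}\,CR(s). \tag{2.2}$$
For $k=\infty$, read $k(I+kG)^{-1}$ as $G^{-1}$. By uniqueness $R_k$ satisfies the resolvent identity, so it is a pseudo-resolvent.

A pseudo-resolvent $S$ defined at $\zeta$ will always be extended by
$$S(s)=S(\zeta)\big(I+(s-\zeta)S(\zeta)\big)^{-1}$$
wherever this inverse exists. The inverse then equals $I-(s-\zeta)S(s)$. Any two pseudo-resolvents satisfy
$$S(s)-S'(s)=\big(I-(s-\zeta)S(s)\big)\big(S(\zeta)-S'(\zeta)\big)\big(I-(s-\zeta)S'(s)\big). \tag{2.3}$$
The closed-loop eigenvalues are the numbers $\zeta-1/\mu$, where $\mu\ne0$ is an eigenvalue of the compact operator $R_k(\zeta)$. They are counted with the algebraic multiplicity of $\mu$.

A gain $k>0$ is *admissible* if $(I+kG)^{-1}$ exists and is bounded on some right half-plane. Two classes of systems are considered.

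The first is that of *well-posed* systems. Only two of their properties are needed [17, Ch. 4 and 7]. For some $\gamma_0>0$,
$$\|G(s)\|\le c,\qquad \|CR(s)\|+\|R(s)B\|\le c\,(\operatorname{Re}s)^{-1/2}\qquad(\operatorname{Re}s\ge\gamma_0). \tag{2.4}$$
Also, for admissible $k$, $R_k$ is the resolvent of the generator $A_k$ of a $C_0$-semigroup.

The second is that of *lossless* systems, for which $A^*=-A$, $C=B^*$ and $G(-\bar s)=-G(s)^*$. These are the collocated skew-adjoint systems, and they need not be well-posed. Writing $x=x_0+R(1)Bu$ with $x_0\in D(A)$ and using (2.1) gives the power balance
$$\operatorname{Re}\langle Ax+Bu,x\rangle=\operatorname{Re}\langle y,u\rangle .$$
In particular,
$$\operatorname{Re}\langle G(s)u,u\rangle=\operatorname{Re}s\,\|R(s)Bu\|^2. \tag{2.5}$$
Hence every $k>0$ is admissible. The power balance shows that $R_k$ is then injective and is the resolvent of the generator $A_k$ of a contraction semigroup. For imaginary $k$ it gives $\|R_k(s)\|\le1/|\operatorname{Re}s|$.

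Generators will be compared with a normal operator.

**Definition 2.2** Let $H$ be a normal operator with compact resolvent whose spectrum lies on $N$ rays from the origin. Fix points $\zeta_1,\dots,\zeta_N$ of modulus one, one in each complementary sector. A closed densely defined operator $T$ satisfies (R) along a sequence $t_n\to\infty$ if
$$\sup_{n,j}\;t_n\,\|R_T(t_n\zeta_j)-R_H(t_n\zeta_j)\|_1<\infty. \tag{R}$$
It satisfies (V) if, for some $\gamma>0$ and both signs,
$$\limsup_{\eta\to\pm\infty}\;\|R_T(\pm\gamma+i\eta)-R_H(\pm\gamma+i\eta)\|_1<\infty, \tag{V}$$
the signs of $\gamma$ and $\eta$ being independent. Existence of these resolvents is part of each condition.

Both conditions hold trivially for $T=H$. Here are some non-normal examples.

**Proposition 2.3** *Let $H$ be skew-adjoint with compact resolvent, and take $\zeta_1=1$, $\zeta_2=-1$. Let $T$ generate a $C_0$-group, and suppose that $R_T-R_H$ has finite rank. Then $T$ satisfies (R) and (V). If $K$ is bounded, then:*

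1. *$T+K$ satisfies (R) if $H$ has $O(t)$ eigenvalues of modulus at most $t$;*
2. *$T+K$ satisfies (V) if the number of eigenvalues of $H$ in segments of length one is bounded.*

*Proof:* For large $|\operatorname{Re}s|$, both $R_T(s)$ and $R_H(s)$ have norm at most $c/|\operatorname{Re}s|$. By (2.3) the rank of their difference is constant, so its trace norm obeys the same kind of bound. For such $s$,
$$\|R_{T+K}(s)-R_T(s)\|_1\le 2\|K\|\,\|R_T(s)\|_2^2\le c\,\|R_H(s)\|_2^2+c\,|\operatorname{Re}s|^{-2}.$$
Now $\|R_H(s)\|_2^2=\sum|s-\lambda|^{-2}$, summed over the eigenvalues of $H$ with multiplicity. In case 1 this is $O(1/t)$ at $s=\pm t$. In case 2 it is bounded on the lines $\operatorname{Re}s=\pm\gamma$. $\square$

The following is assumed from now on, unless stated otherwise. *Either the system is lossless, with $H=A$, $N=2$ and $\zeta_2=-1$, or it is well-posed and $A$ satisfies (R) with rays in the closed left half-plane. In both cases $\zeta_1=1$.*

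**Lemma 2.4** *Let $(s_n,a_n)=(t_n\zeta_j,t_n)$ for some $j$. Alternatively, if $A$ satisfies (V), let $(s_n,a_n)=(-\gamma+i\eta_n,1)$ with $|\eta_n|\to\infty$. After passing to a subsequence, all gains $k_0\in\mathbb C\cup\{\infty\}$ but at most $m$ have the following property. On a neighbourhood of $k_0$, the functions $k\mapsto a_nR_k(s_n)$ are analytic and uniformly bounded for large $n$.*

*Proof:* In all cases $a_n\|R(s_n)\|\le c$.

Suppose that the system is well-posed. Compare $s_n$ with $t_n$ in the first alternative and with $\gamma_0+i\eta_n$ in the second. The resolvent identity, (2.1) and (2.4) show that $a_n^{1/2}CR(s_n)$, $a_n^{1/2}R(s_n)B$ and $G(s_n)$ are bounded. Pass to a subsequence along which $G(s_n)$ has a limit $D$. By (2.2), the only gains to be excluded are the zeros of $\det(I+kD)$, together with $\infty$ if $\det D=0$.

Suppose that the system is lossless. By Cramer's rule,
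$$a_nR_k(s_n)=P_n(k)/p_n(k),$$
where $P_n$ is an operator polynomial of degree at most $m$ and $p_n$ is a multiple of $\det(I+kG(s_n))$. Normalize the coefficient vector of $p_n$ to have length one. For imaginary $k$ we have $\|P_n(k)\|\le c|p_n(k)|$. Interpolation at $m+1$ imaginary points therefore bounds the coefficients of $P_n$. Pass to a subsequence with $p_n\to p\ne0$. The gains to be excluded are the zeros of $p$, together with $\infty$ if $\deg p<m$. $\square$

**Definition 2.5** Apply Lemma 2.4 for $j=1,\dots,N$, and denote the resulting subsequence again by $t_n$. The excluded gains are called *critical*.

The critical set may depend on the sequence chosen. The results below hold for every choice.

**Proposition 2.6** *At most $(N-1)m$ admissible gains are critical. If the system is well-posed, $k=0$ is not critical.*

*Proof:* For the first statement it suffices to show that $j=1$ excludes no admissible gain $k$. In the well-posed case $(I+kG(t_n))^{-1}$ is bounded, so $I+kD$ is invertible. In the lossless case (2.5) shows that $p_n$ has no zeros with $\operatorname{Re}k>0$. By Hurwitz's theorem neither has $p$. The second statement is clear from the proof of Lemma 2.4. $\square$

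## 3 Separating Circles

This section contains the estimate on which the rest of the paper depends. It begins with a lemma from potential theory.

**Lemma 3.1** *Let $w\ge0$ be superharmonic on the rectangle $\Omega=(-2,2)\times(0,\beta)$, and let $p\in\Omega$. For $\Lambda>0$, the set of $\xi\in(0,1)$ with $\sup_\eta w(\xi,\eta)>\Lambda$ has length at most $c\,w(p)/\Lambda$. The constant depends only on $\beta$ and $p$.*

*Proof:* By symmetry it suffices to consider $\eta\le\beta/2$. The set in question is open. Any compact subset of it is covered by finitely many non-overlapping closed intervals $I_i\subset(0,1)$, with heights $\eta_i\le\beta/2$, such that $w>\Lambda$ on $I_i\times\{\eta_i\}$. Let $g$ be the Green function of $\Omega$ and put
$$v(z)=\sum_i\frac1{\eta_i}\int_{I_i}g\big(z,(\xi,\eta_i)\big)\,d\xi .$$
Let $z=(\xi_0,b)$ and $a=\xi-\xi_0$. Comparison with the upper half-plane gives
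$$\frac{g(z,(\xi,\eta))}{\eta}\le\frac1{2\eta}\log\Big(1+\frac{4b\eta}{a^2+(b-\eta)^2}\Big)\le\frac{2b}{a^2+b^2/4}+\frac1b\log\Big(1+\frac{2b^2}{a^2}\Big).$$
The two terms on the right cover $\eta\le b/2$ and $\eta>b/2$ respectively. Their integrals over $a\in\mathbb R$ are $4\pi$ and $2\sqrt2\pi$, so $v\le22$.

The function $v$ is harmonic off the segments and vanishes on $\partial\Omega$. The maximum principle gives $v\le22w/\Lambda$. Finally, $g(p,(\xi,\eta))\ge c\eta$ for $0\le\xi\le1$ and $\eta\le\beta/2$. Hence $v(p)\ge c\sum|I_i|$. $\square$

Some facts on determinants are needed; see [8, Ch. II, IV and V]. For a trace class operator $Y$,
$$|\det(I+Y)|\le e^{\|Y\|_1},\qquad \|(I+Y)^{-1}\|\le\frac{e^{\|Y\|_1}}{|\det(I+Y)|}. \tag{3.1}$$
Let $\sigma_i(Y)$ be its singular values and $\lambda_i(Y)$ its eigenvalues, and put
$$\tau(Y)=\log\det(I+Y^*Y)=\sum_i\log\big(1+\sigma_i(Y)^2\big).$$
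Then $\tau(Y)\le\|Y\|_2^2\le e^{\tau(Y)}$ and $\tau(JY)\le\max(1,\|J\|^2)\,\tau(Y)$ for bounded $J$. The inequality $\sigma_{2i-1}(Y+Y')\le\sigma_i(Y)+\sigma_i(Y')$ and Weyl's inequality give
$$\tau(Y+Y')\le4\tau(Y)+4\tau(Y'),\qquad\sum_i\log\big(1+|\lambda_i(Y)|^2\big)\le\tau(Y). \tag{3.2}$$
If $Y+Y^*\ge0$, then $(I+Y)^*(I+Y)\ge I+Y^*Y$, and so
$$\tau(Y)\le2\log|\det(I+Y)|. \tag{3.3}$$

Now let $H$ be normal with compact resolvent, let $\zeta=\zeta_1\in\rho(H)$, and let $S$ be a pseudo-resolvent with
$$S(\zeta)-R_H(\zeta)=VJW.$$
Here $J$ is bounded on an auxiliary Hilbert space, and $V$, $W$ are Hilbert–Schmidt. For $s\in\rho(H)$ put
$$Q(s)=I-(s-\zeta)R_H(s),\qquad F(s)=(s-\zeta)WQ(s)V.$$
Then $I+(s-\zeta)S(\zeta)=Q(s)^{-1}+(s-\zeta)VJW$. Hence $S(s)$ exists if and only if $I+JF(s)$ is invertible. In that case
$$S(s)-R_H(s)=Q(s)V\,(I+JF(s))^{-1}J\,WQ(s), \tag{3.4}$$
$$(I+JF(s))^{-1}=I-(s-\zeta)JW\big(I-(s-\zeta)S(s)\big)V. \tag{3.5}$$

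**Theorem 3.2** *Fix $N$ rays, points $\zeta_j$ as in Definition 2.2, and $M>0$. There is a constant $L$, depending only on these data, with the following property. Suppose that the spectrum of $H$ in $|s|<10$ lies on the rays, and that*
$$\|V\|_2,\ \|W\|_2,\ \|J\|,\ \|S(\zeta_1)\|,\dots,\|S(\zeta_N)\|\le M.$$
*Then there is a circle $\Gamma=\{|s|=r\}\subset\rho(H)$, with $1<r<e$, such that*
$$\|F(s)\|\le L,\qquad\|(I+JF(s))^{-1}\|\le L\qquad(s\in\Gamma), \tag{3.6}$$
$$\int_\Gamma\big(\|WQ(s)x\|^2+\|V^*Q(s)^*x\|^2\big)\,|ds|\le L\|x\|^2\qquad(x\in\mathcal Z). \tag{3.7}$$

*Proof:* The constants $c$ depend only on the fixed data. Let $\Omega_j$ be the part of the $j$th sector with $e^{-2}<|s|<e^2$. Split the identity into spectral projections of $H$: one for $|\lambda|\ge10$, and one for the remaining part of each ray. The origin is assigned to a single ray.

*Step 1: a harmonic majorant.* Let $E$ be the projection belonging to the ray $e^{i\theta}[0,\infty)$. Off this ray put $z=(-e^{-i\theta}s)^{1/2}$, with $\operatorname{Re}z>0$. Then
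$$R_H(s)E=-e^{-i\theta}z^{-1}K(s),\qquad K(s)=z\,(z^2+|H|)^{-1}E.$$
Since $\operatorname{Re}(z+t/z)>0$ for $t\ge0$, we have $K+K^*\ge0$. Polarization gives
$$WKV=\tfrac14\sum_{\epsilon^4=1}\epsilon\,(V+\epsilon W^*)^*K\,(V+\epsilon W^*).$$
Also $F(s)=(s-\zeta)WV-(s-\zeta)^2WR_H(s)V$. Therefore, on $\Omega_j$,
$$F=F_0+\sum_{i=1}^{4N}b_iY_i .$$
Here $\|F_0\|_1\le c$, and the scalar functions $b_i$ satisfy $|b_i|\le c$. The $Y_i$ are analytic in trace norm, with $Y_i+Y_i^*\ge0$ and $\|Y_i(\zeta_j)\|_1\le c$. By (3.1)–(3.3), the function
$$h=c\Big(1+\sum_i\log|\det(I+Y_i)|\Big)$$
is positive and harmonic on $\Omega_j$, and satisfies $\tau(F)\le h$ and $h(\zeta_j)\le c$.

*Step 2: a modified determinant.* The function $\tau$ is quadratic in small singular values, so the linear term of the determinant must be cancelled. Choose a positive integer $q$, depending only on the fixed data, with $\|JF(\zeta_j)\|\le q/2$ for all $j$. Put
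$$\phi(\lambda)=(1+\lambda)(1-\lambda/q)^q,\qquad d(s)=\det\phi(JF(s)).$$
Since $\phi(0)=1$ and $\phi'(0)=0$, we have $\log|\phi(\lambda)|\le c\log(1+|\lambda|^2)$ on $\mathbb C$. By (3.2), $\log|d|\le c_1h$ for some constant $c_1$.

By (3.5) and the choice of $q$, $\|\phi(JF(\zeta_j))^{-1}-I\|_1\le c$. Hence $|d(\zeta_j)|\ge e^{-c}$. It follows that
$$w=(c_1+1)h-\log|d|$$
is superharmonic on $\Omega_j$, with $w\ge h$ and $w(\zeta_j)\le c$.

At a point where $w\le\Lambda$, we have $\|F\|_2^2\le e^\Lambda$ and $|d|\ge e^{-\Lambda}$. The polynomial $\phi-1$ is divisible by $\lambda^2$, so $\|\phi(JF)-I\|_1$ is bounded in terms of $\Lambda$. By (3.1), the same holds for the norms of $\phi(JF)^{-1}$ and of
$$(I+JF)^{-1}=(I-JF/q)^q\,\phi(JF)^{-1}.$$

*Step 3: choice of the radius.* The logarithm maps $\Omega_j$ onto a rectangle. By Lemma 3.1, for all $r\in(1,e)$ outside a set of length $c/\Lambda$, we have $w\le\Lambda$ on the whole arc $\{|s|=r\}\cap\Omega_j$, for every $j$.

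Let $E_{|H|}$ be the spectral measure of $|H|$, and put
$$\mu(\Delta)=\|WE_{|H|}(\Delta)\|_2^2+\|V^*E_{|H|}(\Delta)\|_2^2 .$$
This is a measure of mass at most $2M^2$. By the Hardy–Littlewood maximal inequality, all $r$ outside another set of length $c/\Lambda$ satisfy
$$\mu([r-\delta,r+\delta])\le\Lambda\delta\qquad(\delta>0). \tag{3.8}$$
Fix $\Lambda$ so large that the two sets have total length below one. Choose $r\in(1,e)$ outside them and different from the moduli of the eigenvalues of $H$. Step 2 gives (3.6) off the rays, and continuity gives it at the remaining points of $\Gamma$.

*Step 4: the integral estimate.* It suffices to estimate $WR_H(s)Ex$, where $E$ belongs to the ray $e^{i\theta}[0,\infty)$. For $\nu\in\mathbb Z$ let $E_\nu$ be the part of $E$ on which $2^{\nu-1}<\big||\lambda|-r\big|\le2^\nu$. Let $\ell$ be the distance along $\Gamma$ from $s$ to $re^{i\theta}$. For the corresponding $\lambda$ we have $|s-\lambda|\ge c(2^\nu+\ell)$. Hence, by (3.8),
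$$\|WR_H(s)Ex\|\le c\sum_\nu\frac{2^{\nu/2}}{2^\nu+\ell}\,\|E_\nu x\| .$$
The Gram matrix of the functions $2^{\nu/2}/(2^\nu+\ell)$ in $L^2(0,\infty)$ has entries at most $c(1+|\nu-\nu'|)2^{-|\nu-\nu'|/2}$. It therefore defines a bounded operator on square-summable sequences. This proves (3.7) for $W$. The proof for $V^*$ is the same. $\square$

## 4 Root Locus

The circles of Theorem 3.2 persist under a change of gain whose size does not depend on their radius. They therefore confine all the branches at once.

**Theorem 4.1** *Let $k_0\in\mathbb C\cup\{\infty\}$ be non-critical. There are a neighbourhood $U$ of $k_0$ and radii $r_n\to\infty$ such that, for $k\in U$, no closed-loop eigenvalue lies on a circle $|s|=r_n$. The number of eigenvalues inside each circle is constant on $U$.*

*Consequently, on every interval in $[0,\infty]$ without critical gains there are continuous functions $f_i(k)$ that list all closed-loop eigenvalues with their multiplicities.*

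*Proof:* Put $X_n(k)=t_n(R_k(t_n)-R_H(t_n))$ for large $n$. The difference $R_k-R$ has rank at most $m$. Thus (R) and Lemma 2.4 show that $\|X_n(k_0)\|_1$ is bounded. Write $X_n(k_0)=V_nW_n$ with factors bounded in Hilbert–Schmidt norm.

Choose partial isometries $U_n,U_n':\mathbb C^m\to\mathcal Z$ onto the ranges of $R(t_n)B$ and $(CR(t_n))^*$. By (2.2), there are matrices $Y_n(k)$ with
$$X_n(k)-X_n(k_0)=U_nY_n(k)U_n'^*,\qquad \|Y_n(k)\|=\|X_n(k)-X_n(k_0)\|.$$
Lemma 2.4 and Cauchy's estimates show that $\sup_n\|Y_n(k)\|\to0$ as $k\to k_0$. Now
$$X_n(k)=\begin{bmatrix}V_n&U_n\end{bmatrix}J_n(k)\begin{bmatrix}W_n\\U_n'^*\end{bmatrix},\qquad J_n(k)=\begin{bmatrix}I&0\\0&Y_n(k)\end{bmatrix}.$$
Apply Theorem 3.2 to $H/t_n$ and $S(s)=t_nR_{k_0}(t_ns)$, with this factorization. The constant $L$ does not depend on $n$. By (3.6), $I+J_n(k)F$ remains invertible on the resulting circle whenever $\|Y_n(k)\|<L^{-2}$. Scaling back gives radii $r_n\in(t_n,et_n)$ and the neighbourhood $U$, which is taken connected.

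Since $R_k(t_n)$ is continuous in $k$, the eigenvalues between successive circles form a continuous unordered tuple of constant size [13, IV.3.5]. On an interval such a tuple can be listed by continuous functions [13, II.5.2]. These local lists are joined by relabelling at the endpoints of adjacent subintervals. $\square$

For a well-posed system the branches start at the eigenvalues of $A$, by Proposition 2.6. If $\infty$ is not critical, the branches for large $k$ converge to the invariant zeros, and this correspondence is one-to-one when multiplicities are counted.

Boundedness of $B$ and $C$ does not by itself rule out exceptional gains.

**Example 4.2 (Distributed delay)** The system
$$\dot x(t)=y(t)+u(t),\qquad y(t)=-\int_{-1}^0x(t+\theta)\,d\theta$$
has bounded $B$ and $C$ on $\mathbb C\times L^2(-1,0)$, and no zero is an open-loop eigenvalue. The closed-loop eigenvalues are the roots of
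$$s+(1-k)\frac{1-e^{-s}}{s}=0.$$
There are infinitely many for $k\ne1$ and only one for $k=1$. Thus the existence of every branch for all gains, asserted in Theorem 3.2 of the arXiv version of [11], requires a further hypothesis. That theorem is not used here.

## 5 Riesz Bases

The root vectors of an operator $T$ form a *Riesz basis with parentheses* if there are finite-dimensional invariant subspaces $\mathcal Z_i\subset D(T)$ such that every $x$ has a unique expansion
$$x=\sum_i x_i,\qquad x_i\in\mathcal Z_i,\qquad c^{-1}\|x\|^2\le\sum_i\|x_i\|^2\le c\|x\|^2 .$$
An operator with compact resolvent and this property is similar to an orthogonal sum of matrices. In the next theorem $T$ need not be a generator, and the rays are arbitrary.

**Theorem 5.1** *Let $T$ satisfy (R) along $t_n$. There are radii $r_n\in(t_n,et_n)$ such that the Riesz projections $P_n$ of $T$ for the discs $|s|<r_n$ converge strongly to $I$. The root vectors of $T$ form a Riesz basis with parentheses, grouped by the annuli between a subsequence of these radii.*

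*Proof:* By (R), $T$ has compact resolvent and $t_nR_T(t_n\zeta_j)$ is bounded. Put
$$X_n=t_n\big(R_T(t_n\zeta_1)-R_H(t_n\zeta_1)\big).$$
For $x\in D(T)$ we have $sR_T(s)x-x=R_T(s)Tx$. Hence $sR_T(s)\to I$ strongly along $s=t_n\zeta_1$. The same argument applies to $H$ and to the adjoints. Thus $X_n\to0$ and $X_n^*\to0$ strongly.

The polar decomposition gives $X_n=V_nW_n$ with $W_n^*W_n=|X_n|$ and $V_nV_n^*=|X_n^*|$. These factors are bounded in Hilbert–Schmidt norm. Since $\|W_nx\|^2\le\|X_nx\|\|x\|$, we have $W_n\to0$ strongly, and likewise $V_n^*\to0$.

Apply Theorem 3.2 to $H/t_n$ and $S(s)=t_nR_T(t_ns)$, with $J=I$. Denote the circle by $\Gamma_n$, its radius by $r_n/t_n$, and the function $Q$ by $Q_n$. Let $E_n$ be the spectral projection of $H$ for $|s|<r_n$, and put $D_n=P_n-E_n$. Integrating (3.4) gives
$$|\langle D_nx,x'\rangle|\le c\,\|W_nQ_nx\|_{L^2(\Gamma_n)}\,\|V_n^*Q_n^*x'\|_{L^2(\Gamma_n)}. \tag{5.1}$$
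By (3.7) the $D_n$ are uniformly bounded. If $x$ is an eigenvector of $H$, then $Q_n(s)x$ is a multiple of $x$, uniformly bounded on $\Gamma_n$ for large $n$. So (5.1) gives $D_nx\to0$. The eigenvectors span $\mathcal Z$, and hence $D_n\to0$ strongly. In the same way $D_n^*\to0$ strongly. In particular $P_n\to I$ strongly.

Each $D_n$ has finite rank. One can therefore choose, successively, indices $n_i$ with increasing radii and mutually orthogonal finite-rank orthogonal projections $\Pi_i$ such that
$$\|D_{n_i}-\Pi_iD_{n_i}\Pi_i\|\le2^{-i}.$$
All finite sums $\sum b_iD_{n_i}$ with $|b_i|\le2$ are then uniformly bounded. Put $P_{n_0}=0$. The differences of the $E_{n_i}$ are mutually orthogonal, so the sums $\sum\pm(P_{n_i}-P_{n_{i-1}})$ are also uniformly bounded. Averaging over the signs gives the required two-sided estimate for $x_i=(P_{n_i}-P_{n_{i-1}})x$. $\square$

**Theorem 5.2** *For every admissible non-critical gain $k$, the root vectors of $A_k$ form a Riesz basis with parentheses. In particular, this holds for all but at most $(N-1)m$ admissible gains.*

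*Proof:* By Lemma 2.4, the operators $t_n(R_k-R)(t_n\zeta_j)$ are bounded for large $n$. Their rank is at most $m$, so they are bounded in trace norm. Hence $A_k$ satisfies (R). Apply Theorem 5.1 and Proposition 2.6. $\square$

For well-posed normal systems the last passage to a subsequence can be avoided. If the limits of $G(t\zeta_j)$ as $t\to\infty$ exist, the next result applies with $t_n=3^n$ for large $n$.

**Proposition 5.3** *In Theorem 5.2, suppose that the system is well-posed, $A=H$, and $t_{n+1}\ge3t_n$. Then the root vectors can be grouped by the annuli between radii $r_n\in(t_n,et_n)$, using all large $n$.*

*Proof:* Apply Theorem 3.2 with the factors
$$V_n=t_n^{1/2}R(t_n)B,\qquad J=-k(I+kG(t_n))^{-1},\qquad W_n=t_n^{1/2}CR(t_n).$$
Then $W_nQ_n(s)=t_n^{1/2}CR(t_ns)$. Let $x_n$ be the spectral component of $x$ in $t_n/2\le|\lambda|\le10t_n$. Let $E^\nu$ be the spectral projection for $2^{\nu-1}<|\lambda|\le2^\nu$, with $E^0$ covering the closed unit disc. By (2.4), $\|CE^\nu\|\le c2^{\nu/2}$. Using (3.7) for $x_n$ and this bound for $x-x_n$ gives
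$$\|W_nQ_nx\|_{L^2(\Gamma_n)}\le c\|x_n\|+c\sum_{\nu\ge0}\frac{(2^\nu t_n)^{1/2}}{2^\nu+t_n}\|E^\nu x\| .$$
The sets defining the $x_n$ have bounded overlap. Together with Schur's test, this shows that the squares of these quantities sum to at most $c\|x\|^2$. The same holds for the other factor in (5.1). Thus $D_n\to0$ strongly and $\sum_n|\langle D_nx,x'\rangle|\le c\|x\|\|x'\|$. The proof ends as before. $\square$

The argument also gives a counterpart of the fact that generic boundary conditions for an ordinary differential operator are Birkhoff-regular. For boundary triplets see [2, Ch. 2].

**Corollary 5.4** *Let $S$ be a closed densely defined symmetric operator with deficiency indices $(m,m)$, $m<\infty$, whose self-adjoint extensions have compact resolvent. Let $(\mathbb C^m,\Gamma_0,\Gamma_1)$ be a boundary triplet. For $K\in\mathbb C^{m\times m}$, let $T_K$ be the restriction of $S^*$ defined by $\Gamma_0x=K\Gamma_1x$.*

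*There is a non-zero polynomial $p$ of degree at most $2m$ in the entries of $K$ such that, whenever $p(K)\neq0$, the root vectors of $T_K$ form a Riesz basis with parentheses.*

*Proof:* Let $\mathcal M$ be the Weyl function. By Krein's resolvent formula, $nR_{T_K}(\pm in)$ is a quotient of polynomials in $K$ of degree at most $m$, with denominator $\det(I-K\mathcal M(\pm in))$. For Hermitian $K$ its norm is at most one.

Polynomials of degree at most $m$ are determined by their values on a suitable finite set of Hermitian matrices. As in Lemma 2.4, normalizing the denominators therefore bounds the numerators. Along a subsequence the denominators converge to non-zero polynomials $p_\pm$. If $p_+(K)p_-(K)\ne0$, then $T_K$ satisfies (R) with $H=T_0$, since the resolvents differ by rank at most $m$. $\square$

## 6 Spectrum Determined Growth Assumption

For a generator $T$, let $\omega(T)$ be the growth bound and put $\alpha(T)=\sup\operatorname{Re}\sigma(T)$. The *spectrum determined growth assumption* (SDGA) is the equality $\alpha(T)=\omega(T)$. It does not follow from Theorem 5.2, because the dimensions of the blocks may be unbounded.

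By the Gearhart–Prüss theorem [7, V.1.11], $\omega(T)$ is the infimum of those $a$ for which $R_T$ exists and is bounded on $\operatorname{Re}s>a$. Hence, if the SDGA fails, there are real $\eta_n$ with $|\eta_n|\to\infty$ and
$$\|R_T(\omega(T)+i\eta_n)\|\to\infty. \tag{6.1}$$
Call a sequence of resolvents *locally bounded* on an open set if, on each compact subset, they exist and are uniformly bounded for large $n$.

**Lemma 6.1** *Let $S_n$ and $S_n'$ be resolvents, with $S_n'$ locally bounded on a connected open set $U$. Suppose that $\|S_n(\zeta)-S_n'(\zeta)\|_1$ is bounded for one $\zeta\in U$. Then $S_n$ is locally bounded on any open $U'\subset U$ on which all the $S_n$ exist.*

*Proof:* Put
$$Q_n(s)=I-(s-\zeta)S_n'(s),\qquad Y_n(s)=(s-\zeta)\big(S_n(\zeta)-S_n'(\zeta)\big)Q_n(s).$$
The functions $\det(I+Y_n)$ form a normal family on $U$. They equal one at $\zeta$ and do not vanish in $U'$. By Hurwitz's theorem, no limit function vanishes in $U'$. Now apply (3.1) to $S_n(s)=S_n(\zeta)Q_n(s)(I+Y_n(s))^{-1}$. $\square$

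The first consequence needs neither (R) nor (V). Put $A_0=A$.

**Proposition 6.2** *If the SDGA fails at an admissible gain $k$, then $\omega(A_k)\le\omega(A_{k'})$ for every admissible $k'$ and for $k'=0$.*

*Proof:* Suppose that $\omega(A_{k'})<\omega(A_k)$, and take $\eta_n$ from (6.1) for $A_k$. Apply Lemma 6.1 to $R_k(\cdot+i\eta_n)$ and $R_{k'}(\cdot+i\eta_n)$ on $\operatorname{Re}s>\omega(A_{k'})$. At a large real $\zeta$ both are bounded, and their difference has rank at most $m$. The conclusion contradicts (6.1). $\square$

**Theorem 6.3** *Let the system be lossless, or let it be well-posed with $A$ satisfying (V). Then the SDGA holds for all but at most $m$ admissible gains. At an exceptional gain,*
$$\alpha(A_k)<\omega(A_k)=0.$$
*There are no exceptions if none of the rays lies on the imaginary axis, or if some admissible gain gives an exponentially stable closed loop.*

*Proof:* Let $k$ be admissible and $|\eta_n|\to\infty$. Put
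$$S_n^k(s)=R_k(s+i\eta_n),\qquad S_n^H(s)=R_H(s+i\eta_n).$$
Under these translations, the rays that are not on the imaginary axis leave every bounded set. So $S_n^H$ is locally bounded on both open half-planes.

At a large real point, $S_n^k-S_n^H$ is bounded in trace norm. This follows from (V), (2.3) and the rank bound for $R_k-R$. Using (2.3) again gives, for fixed $\zeta$ with $\operatorname{Re}\zeta\ne0$,
$$\|S_n^k(\zeta)\|\ \text{bounded}\quad\Longrightarrow\quad\|S_n^k(\zeta)-S_n^H(\zeta)\|_1\ \text{bounded}. \tag{6.2}$$

Suppose that the SDGA fails at $k$. Put $a=\omega(A_k)$ and take $\eta_n$ from (6.1). If $a>0$, apply Lemma 6.1 on the right half-plane with $\zeta=2a$. If $a<0$, apply it on the left half-plane with $\zeta=a/2$. In both cases $\zeta>a$, so (6.2) applies, and $S_n^k(a)$ is bounded. This contradicts (6.1). Hence $a=0$.

If no ray lies on the imaginary axis, Lemma 6.1 applies on all of $\mathbb C$ and excludes $a=0$ too. If some admissible gain is stabilizing, Proposition 6.2 excludes it.

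It remains to count the exceptions. Suppose that there are $m+1$ of them. Let $k$ be one, with $\eta_n$ as in (6.1). By Lemma 2.4, along a subsequence, $S_n^{k'}(-\gamma)$ is bounded for at least one exceptional gain $k'$. Choose $\delta>0$ with $\alpha(A_{k'})<-10\delta$.

By (6.2) and Lemma 6.1 on the left half-plane, $S_n^{k'}(-\delta)$ is bounded. So is $S_n^{k'}(\delta)$, since $\omega(A_{k'})=0$. By (6.2), Theorem 3.2 now applies for large $n$ to $(H-i\eta_n)/\delta$ and $S(s)=\delta S_n^{k'}(\delta s)$. Take the two imaginary half-axes as rays, with the points $\pm1$. On the resulting circle $|s|=r$, (3.4) and (3.6) give
$$\|S(s)\|\le c\,|\operatorname{Re}s|^{-2}.$$
On this circle $|s^2+r^2|=2r|\operatorname{Re}s|$, and $S$ is analytic for $|s|<10$. The maximum principle, applied to $(s^2+r^2)^2S(s)$, bounds $S$ on $|s|\le1/2$ independently of $n$.

Thus $S_n^{k'}$ is locally bounded on the connected set
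$$U=\{\operatorname{Re}s>0\}\cup\{|s|<\delta/2\}.$$
The difference $S_n^k(1)-S_n^{k'}(1)$ is bounded and has rank at most $m$. Since $\alpha(A_k)<0$, Lemma 6.1 shows that $S_n^k(0)$ is bounded. This contradicts (6.1). $\square$

## 7 Single-Input Systems and Examples

For one input, failure of the basis property can be read from the transfer function. Condition (R) is not needed in the next proposition.

**Proposition 7.1** *Let the system be well-posed or lossless, with $m=1$, and let $k$ be admissible. Suppose that $|\zeta|=1$, that $t\|R(t\zeta)\|\le c_0$ for large $t$, and that $1+kG(t\zeta)\to0$ as $t\to\infty$. Then the root vectors of $A_k$ do not form a Riesz basis with parentheses.*

*Proof:* By admissibility, $|G(t)-G(t\zeta)|$ is bounded below for large $t$. By (2.1) and the resolvent identity, so is $t\|CR(t\zeta)\|\,\|R(t\zeta)B\|$. Hence (2.2) gives
$$t\|R_k(t\zeta)\|\to\infty, \tag{7.1}$$
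where the norm is taken to be infinite at a pole.

Suppose that there is such a basis, and let $P_n$ be its partial sum projections. They commute with $R_k$, and $\|P_n\|,\|I-P_n\|\le M$ for some $M$. Let $f_n(t)$ and $g_n(t)$ be the norms of $tR_k(t\zeta)$ on the range and on the kernel of $P_n$. These are continuous functions with values in $[0,\infty]$.

Put $a=\max(2,2Mc_0)$. For large $t$, the functions $f_n$ and $g_n$ cannot both exceed $a$. Otherwise, after a small change of $t$ to avoid a pole, there would be a two-dimensional subspace on which $\|tR_k(t\zeta)x\|>c_0\|x\|$ for $x\neq0$. This is impossible, since $R_k-R$ has rank at most one.

By (7.1), there is therefore a $t_0$, independent of $n$, such that $[t_0,\infty)$ is the disjoint union of the relatively open sets $\{f_n>a\}$ and $\{g_n>a\}$. Choose it with $t_0\zeta\in\rho(A_k)$. Since $R_k(t_0\zeta)$ is compact, $g_n(t_0)\to0$, so the first set is non-empty for large $n$. Since $P_n$ has finite rank, $f_n(t)\to1$ as $t\to\infty$, so the second set is non-empty too. This contradicts connectedness. $\square$

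Say that the root locus *escapes at $k$* if it contains a continuous path $(k(t),s(t))$, with $k(t)$ real, along which $k(t)\to k$ and $|s(t)|\to\infty$.

**Theorem 7.2** *Let $A$ be skew-adjoint and $m=1$. Let the system be well-posed or lossless, with $G$ real on the real axis. For admissible $k$ the following are equivalent.*

1. *The root vectors of $A_k$ form a Riesz basis with parentheses.*
2. *The root locus does not escape at $k$.*
3. *$G(-t)$ does not converge to $-1/k$ as $t\to\infty$.*

*Proof:* If statement 3 holds, choose $t_n\to\infty$ along which $G(-t_n)$ stays away from $-1/k$. Then $k$ is non-critical for this sequence. Statements 1 and 2 follow from Theorems 5.2 and 4.1.

If statement 3 fails, so does statement 1, by Proposition 7.1. Also the path $k(t)=-1/G(-t)$, $s(t)=-t$ escapes at $k$. $\square$

**Example 7.3 (Strings and membranes with rough coefficients)** Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain. Split its boundary into a part $\Gamma_0$ of positive surface measure and a part $\Gamma_1$. Let $\varrho$ and $a$ be measurable functions, bounded above and below by positive constants, and let $g_i\in L^2(\Gamma_1)$ be real. Consider
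$$\varrho\,w_{tt}=\operatorname{div}(a\nabla w),\qquad w|_{\Gamma_0}=0,\qquad a\,\partial_\nu w|_{\Gamma_1}=\sum_{i=1}^mg_iu_i,\qquad y_i=\int_{\Gamma_1}g_iw_t .$$
On the energy space this is a lossless system with compact resolvent. In every dimension, and without any continuity of the coefficients, the closed-loop modes form a Riesz basis with parentheses for all but at most $m$ gains $k>0$. The same bound applies to failure of the SDGA.

For the uniform unit string, fixed at one end and forced at the other, $G(s)=\tanh s$. At $k=1$ the closed-loop spectrum is empty. Taking $m$ uncoupled strings with different impedances gives $m$ gains at which the root vectors are incomplete. So the bound in Theorem 5.2 is attained for $N=2$.

**Example 7.4 (Damped string with a remote sensor)** Let $b\in L^\infty(0,1)$ and $0<\xi_0\le1$. Consider
$$w_{tt}=w_{\xi\xi}-b(\xi)w_t,\qquad w(0,t)=0,\qquad w_\xi(1,t)=u(t),\qquad y(t)=w_t(\xi_0,t).$$
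For $b=0$ the system is well-posed by d'Alembert's formula, and a bounded perturbation of the generator preserves this. Proposition 2.3 gives (R) and (V). Theorems 4.1, 5.2 and 6.3 therefore apply, each with at most one exceptional admissible gain.

**Example 7.5 (Failure of the SDGA at one gain)** Put
$$\Theta(s)=e^{-s}\prod_{n\ge1}\Big(\frac{s-1-i2^n}{s+1-i2^n}\Big)^n,\qquad G=\frac{1+\Theta}{1-\Theta}.$$
The function $G$ is meromorphic, has positive real part for $\operatorname{Re}s>0$, and satisfies $G(-\bar s)=-\overline{G(s)}$. Also $G(t)\to1$. Its Herglotz expansion realizes it by a diagonal lossless system with simple eigenvalues and non-zero input coefficients.

For $k=1$ the power balance excludes imaginary eigenvalues. The other eigenvalues are the poles of $\Theta$, so $\alpha(A_1)=-1$. At $s_n=-\frac12+i2^n$ we have $|\Theta(s_n)|\ge3^n$, and hence $G(s_n)\to-1$. By (2.5),
$$\|R(s_n)B\|\,\|CR(s_n)\|=\frac{\operatorname{Re}G(s_n)}{\operatorname{Re}s_n}\to2.$$
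So $\|R_1(s_n)\|\to\infty$ by (2.2), and the SDGA fails at $k=1$.

**Example 7.6 (Infinitely many rays)** With $\theta_j=2^{-j}$, put
$$G(s)=\sum_{j\ge1}\frac{2^{-j}}{2\pi i}\sum_{n\ge1}\Big(\frac1{n+e^{-i\theta_j}s}-\frac1{n+e^{i\theta_j}s}\Big),$$
and then delete the terms with $n<j$. The remaining poles $-ne^{\pm i\theta_j}$ tend to infinity and lie in a sector about the negative axis. The moduli of the residues in $|s|\le t$ sum to $O(t)$, and $G$ is bounded on the right half-plane. Take the diagonal realization whose input and output coefficients are square roots of the residues. It has compact resolvent, and it is well-posed by the Carleson measure criterion [18, §5.3] and [5].

Along a ray that stays at a positive angle from the poles, the inner sums are uniformly bounded. The $j$th tends to $\operatorname{Log}(e^{i\theta_j}s)-\operatorname{Log}(e^{-i\theta_j}s)$, since each deleted term tends to zero. Hence $G(s)\to1/(3\pi)$ as $|s|\to\infty$, uniformly in the right half-plane, and every $k>0$ is admissible. On a ray with $\theta_{j+1}<\arg(-s)<\theta_j$, the limit is
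$$d_j=\frac1{3\pi}-1+2^{-j}<0.$$
By Proposition 7.1, the basis property fails at each gain $-1/d_j$. Thus the restriction to finitely many rays cannot simply be dropped, even for normal generators of analytic semigroups.

## 8 Future Research

The results above bound the number of exceptional gains, but they do not bound the number of modes in each parenthesis. It would be useful to know which properties of the transfer function give blocks of bounded dimension for all but finitely many gains.

The number and directions of the branches that escape at a critical gain, including $k=\infty$, have not been determined. For several inputs, a necessary and sufficient condition like that of Theorem 7.2 is also missing.

Finally, the count of critical gains uses the finite dimension of the input space. Feedback that acts pointwise on the whole boundary of a multidimensional domain needs a different argument.
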